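\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\gap}[1]{\left\langle \frac{\partial v}{\partial\nu}-\frac{\partial u}{\partial\nu},\,#1\right\rangle}

\begin{document}

\title{A compactness proof of the fundamental estimates\\ for the probe and enclosure methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Ikehata's theorems on two inverse obstacle problems for the stationary Schr\"odinger equation.

(i) For an impenetrable obstacle, the two-sided energy estimate behind the probe and enclosure methods is derived from uniqueness for the direct problem by one weak-limit argument. The proof uses no elliptic regularity, dual problem or layer potential. It applies to Lipschitz obstacles with bounded complex impedance, where the original theorem required a $C^{1,1}$ obstacle and a Lipschitz impedance.

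(ii) For a penetrable obstacle in an absorbing medium, compactness likewise replaces the $H^2$ estimate in the justification of the enclosure method.

As an application we settle Ikehata's problem on the enclosure method for an impenetrable obstacle in an absorbing medium.

\noindent
AMS: 35R30
\end{abstract}

\section{Introduction}

Ikehata's probe method \cite{IProbe} and enclosure method \cite{I2,IE} locate an unknown obstacle by using special solutions of the background equation as inputs for boundary measurements; see \cite{ISurvey} for a survey. In \cite{IR} he developed them for the stationary Schr\"odinger equation. We simplify the proofs of his results on

\noindent
(i) the energy estimates for an {\it impenetrable obstacle}, which are our principal subject;

\noindent
(ii) the enclosure method for a {\it penetrable obstacle} in an absorbing medium.

The difficulty in (i) is already visible for the Helmholtz equation. Let $\Delta v+k^2v=0$ in $\Omega$. Let $u$ solve the same equation in $E=\Omega\setminus\overline D$, with $u=v$ on $\partial\Omega$ and $\partial u/\partial\nu=0$ on $\partial D$. The reflected solution $w=u-v$ satisfies the identity \cite{I2}
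\[
\gap{\overline v}
=\|\nabla v\|_{L^2(D)}^2-k^2\|v\|_{L^2(D)}^2+\|\nabla w\|_{L^2(E)}^2-k^2\|w\|_{L^2(E)}^2 .
\]
Both methods use inputs whose gradient on $D$ is much larger than $v$ itself, and one needs the left-hand side to be large for such inputs. The obstruction is the last term.

We know of two earlier ways of controlling it for general $v$. Sini and Yoshida \cite{SY} proved $\|w\|_{L^2(E)}\le C\|v\|_{H^s(D)}$ with some $s<1$, by inverting boundary integral operators on fractional Sobolev spaces. This covers Lipschitz obstacles, but relies on the fundamental solution of the Helmholtz equation. Ikehata \cite{IR} allowed a variable potential and an impedance condition, and proved $\|w\|_{L^2(E)}\le C\|v\|_{L^2(D)}$. He solves a dual problem, proves $H^2$ regularity of its solution up to $\partial D$, lifts the Cauchy data of that solution to $H^2(D)$, and applies Green's formula. This needs a $C^{1,1}$ obstacle and a Lipschitz impedance, and the recent paper \cite{IB} still uses the resulting theorem under these hypotheses.

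Our observation is that no gain of regularity is needed. It suffices to bound the lower order terms by a small multiple of the gradient terms plus a large multiple of $\|v\|_{L^2(D)}^2$. If this were impossible, a normalized sequence of counterexamples would converge weakly to a solution of the homogeneous problem, hence to zero. Compactness would then contradict the normalization. The same bound handles the impedance terms and yields the upper estimate.

This type of argument is classical. It is the usual proof of Ehrling's lemma \cite{Eh}, combined with a uniqueness theorem. Schatz and Wang \cite{SW} used compactness in a similar way to remove $H^2$ regularity from finite element error estimates. Positivity up to a compact perturbation is also basic to the factorization method \cite{KG} and the monotonicity method \cite{HPS,AG}. We have not found the argument applied to the estimates considered here. The energy identity of Section 2, the indicator function of Subsection 1.2 and the splitting of $D$ along a thin slab in Section 3 are Ikehata's \cite{IR}; we derive again what we need of them.

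We now give the precise statements. Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz domain, functions are complex valued, and $V_0\in L^\infty(\Omega)$. Results of \cite{IR} are numbered as in its arXiv version.

\subsection{Impenetrable obstacle}

Let $D$ be a nonempty open set with Lipschitz boundary and $\overline D\subset\Omega$, and let $\lambda\in L^\infty(\partial D)$. Put
\[
E=\Omega\setminus\overline D,\qquad H=\{\varphi\in H^1(E):\ \varphi=0\ \text{on }\partial\Omega\}.
\]
We consider weak solutions $v\in H^1(\Omega)$ of
\begin{equation}\label{eq:v}
\Delta v+V_0v=0\quad\text{in }\Omega
\end{equation}
and $u\in H^1(E)$ of
\begin{equation}\label{eq:u}
\Delta u+V_0u=0\ \text{ in }E,\qquad
\frac{\partial u}{\partial\nu}+\lambda u=0\ \text{ on }\partial D,\qquad
u=v\ \text{ on }\partial\Omega,
\end{equation}
where $\nu$ is the outward normal of $D$ or $\Omega$. Define the bounded symmetric bilinear forms
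\begin{align*}
a(f,g)&=\int_E(\nabla f\cdot\nabla g-V_0fg)\,dx-\int_{\partial D}\lambda fg\,dS,\\
b(f,g)&=\int_D(\nabla f\cdot\nabla g-V_0fg)\,dx+\int_{\partial D}\lambda fg\,dS
\end{align*}
on $H^1(E)$ and $H^1(D)$, respectively. For $f,g\in H^1(\Omega)$ the surface integrals cancel in $a+b$. Thus \eqref{eq:v} and \eqref{eq:u} mean that $w=u-v$ belongs to $H$ and
\begin{equation}\label{eq:weak}
(a+b)(v,\psi)=0\quad(\psi\in H^1_0(\Omega)),\qquad a(u,\varphi)=0\quad(\varphi\in H).
\end{equation}
As in \cite{IR}, the Neumann data of $v$ and $u$ on $\partial\Omega$ act on the trace of $\eta\in H^1(\Omega)$ as $(a+b)(v,\eta)$ and $a(u,\eta)$, respectively. Their difference is
\begin{equation}\label{eq:gap}
\gap{\eta}=b(v,\eta)-a(w,\eta).
\end{equation}

\begin{assumption}
If $q\in H$ and $a(q,\varphi)=0$ for all $\varphi\in H$, then $q=0$.
\end{assumption}

This is the uniqueness part of Assumption 1 in \cite{IR}. By the Fredholm alternative it also guarantees that $u$ exists for every $v$, although only uniqueness enters the proof of the estimates.

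\begin{assumption}
The potential $V_0$ is real almost everywhere in $E$.
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumptions 1 and 2 hold and let $0<C_1<1$. There are $C_2,C_3>0$ such that all solutions $v,u$ of \eqref{eq:v} and \eqref{eq:u} satisfy
\begin{equation}\label{eq:main}
C_1\|\nabla v\|_{L^2(D)}^2-C_2\|v\|_{L^2(D)}^2
\le \re\gap{\overline v}\le C_3\|v\|_{H^1(D)}^2 .
\end{equation}
\end{theorem}

This contains Theorem 1.1 of \cite{IR}, which gives \eqref{eq:main} with some $C_1>0$ when $\partial D$ is $C^{1,1}$ and $\lambda\in C^{0,1}(\partial D)$. As there, no sign condition is imposed on $\lambda$. Our argument bypasses Ikehata's auxiliary estimate $\|w\|_{L^2(E)}\le C\|v\|_{L^2(D)}$ and does not reprove it.

\subsection{Penetrable obstacle in an absorbing medium}

In this subsection $D$ is a measurable subset of $\Omega$ of positive measure, and $V\in L^\infty(\Omega)$ vanishes almost everywhere outside $D$. Both $V_0$ and $V$ may be complex.

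\begin{assumption}
For each $F\in L^2(\Omega)$ the equation $\Delta q+(V_0+V)q=F$ has exactly one weak solution $q=RF\in H^1_0(\Omega)$, and $R$ is bounded on $L^2(\Omega)$.
\end{assumption}

Fix orthogonal unit vectors $\omega,\vartheta\in\R^3$ and put $z=\tau(\omega+i\vartheta)$. For large $\tau$, equation \eqref{eq:v} has solutions in $H^1(\Omega)$ of the form
\begin{equation}\label{eq:cgo}
\begin{gathered}
v=e^{x\cdot z}(1+\Psi),\qquad v^*=e^{x\cdot\overline z}(1+\Psi^*),\\
\|\Psi\|_{L^\infty(\Omega)}+\|\Psi^*\|_{L^\infty(\Omega)}\to0\quad(\tau\to\infty).
\end{gathered}
\end{equation}
These are the Sylvester--Uhlmann solutions \cite{SU} with Ramm's uniform remainder estimate \cite{R}, which are the inputs used in \cite[Subsection 1.2]{IR}. Any family of solutions satisfying \eqref{eq:cgo} will do.

Let $u\in H^1(\Omega)$ solve $\Delta u+(V_0+V)u=0$ with $u=v$ on $\partial\Omega$. Its Neumann data act on the trace of $\eta\in H^1(\Omega)$ as $\int_\Omega(\nabla u\cdot\nabla\eta-(V_0+V)u\eta)\,dx$. Set
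\[
I(\tau)=\gap{v^*},\qquad h=h_D(\omega)=\sup_{x\in D}x\cdot\omega,
\]
and $D_\omega(s)=\{x\in D:\ x\cdot\omega>h-s\}$. We assume that, for some $p\ge1$ and $c>0$,
\begin{equation}\label{eq:thick}
|D_\omega(s)|\ge cs^p\quad\text{for all small }s>0 .
\end{equation}
In \cite{IR}, $D$ is called $p$-regular if its section at depth $s$ has area at least a constant times $s^{p-1}$ for almost all small $s>0$. This implies \eqref{eq:thick} by Fubini's theorem. If $D$ is open with Lipschitz boundary, then \eqref{eq:thick} holds with $p=3$, because $D$ contains an open cone with vertex at a point where $x\cdot\omega=h$.

\begin{theorem}\label{thm:pen}
Let Assumption 3 and \eqref{eq:thick} hold, and let $P$ be one of the four maps $\pm\re$, $\pm\im$. Suppose that $PV\ge c_0$ almost everywhere in $D_\omega(\delta)$ for some $c_0,\delta>0$. Then there is $C>0$ such that, for all large $\tau$,
\begin{equation}\label{eq:pen}
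C^{-1}\tau^{-p}\le e^{-2\tau h}\,PI(\tau)\le C .
\end{equation}
Consequently, for every $\gamma\in\R$, the quantity $e^{-2\tau t}\tau^\gamma PI(\tau)$ tends to $0$ if $t>h$ and to $\infty$ if $t<h$, and
\[
\lim_{\tau\to\infty}\frac1{2\tau}\log PI(\tau)=h_D(\omega).
\]
\end{theorem}

The four choices of $P$ give Theorems 1.2 and 1.3 of \cite{IR} and their corollaries, without the $C^{1,1}$ hypothesis on $\partial\Omega$.

Section 2 contains the whole proof of Theorem \ref{thm:main}, and Section 3 that of Theorem \ref{thm:pen}. Section 4 gives two applications, and Section 5 records what is left unresolved.

\section{Proof of Theorem \ref{thm:main}}

We use two textbook facts about a bounded open set $U$ with Lipschitz boundary \cite[Sections 1.4.3 and 1.5.1]{Gr}. The embedding $H^1(U)\to L^2(U)$ and the trace map $H^1(U)\to L^2(\partial U)$ are compact, and there is a bounded extension operator $H^1(U)\to H^1(\R^3)$. In particular, every element of $H$ extends to an element of $H^1_0(\Omega)$. We write $W$ for the extension of $w$, so that $\|W\|_{H^1(\Omega)}\le C\|w\|_{H^1(E)}$. All constants in this section are independent of $v$.

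Collect the gradient terms and the lower order terms in
\begin{align*}
G&=\|\nabla v\|_{L^2(D)}^2+\|\nabla w\|_{L^2(E)}^2,\\
L&=\|v\|_{L^2(D)}^2+\|v\|_{L^2(\partial D)}^2+\|w\|_{L^2(E)}^2+\|w\|_{L^2(\partial D)}^2 .
\end{align*}
Since $V_0$ and $\lambda$ are bounded,
\begin{equation}\label{eq:diag}
b(v,\overline v)=\|\nabla v\|_{L^2(D)}^2+O(L),\qquad
a(w,\overline w)=\|\nabla w\|_{L^2(E)}^2+O(L).
\end{equation}
Subtracting the two equations in \eqref{eq:weak} gives
\begin{equation}\label{eq:w}
a(w,\psi)=b(v,\psi)\qquad(\psi\in H^1_0(\Omega)).
\end{equation}

\subsection{Two lemmas}

Both lemmas use Assumption 1 but not Assumption 2.

\begin{lemma}\label{lem:key}
For each $\epsilon>0$ there is $C_\epsilon>0$ such that
\[
L\le\epsilon G+C_\epsilon\|v\|_{L^2(D)}^2 .
\]
\end{lemma}

\begin{proof}
Otherwise, for some $\epsilon>0$, there are pairs $(v_n,w_n)$ which after scaling satisfy
\[
1=L_n>\epsilon G_n+n\|v_n\|_{L^2(D)}^2 .
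\]
Then $v_n$ is bounded in $H^1(D)$ and tends to $0$ in $L^2(D)$, while $w_n$ is bounded in $H$. Along a subsequence, $v_n\rightharpoonup0$ in $H^1(D)$ and $w_n\rightharpoonup q$ in $H$. Passing to the limit in \eqref{eq:w} gives $a(q,\psi)=0$ for all $\psi\in H^1_0(\Omega)$. Every element of $H$ is the restriction of such a $\psi$, so $q=0$ by Assumption 1. Compactness of the embeddings and traces now gives $L_n\to0$ along the subsequence, contradicting $L_n=1$.
\end{proof}

\begin{lemma}\label{lem:up}
We have $G\le C\|v\|_{H^1(D)}^2$.
\end{lemma}

\begin{proof}
Taking $\psi=\overline W$ in \eqref{eq:w} gives $|a(w,\overline w)|\le C\|v\|_{H^1(D)}(G+L)^{1/2}$. By \eqref{eq:diag} and Young's inequality,
\[
G\le\tfrac14G+C\|v\|_{H^1(D)}^2+CL .
\]
Apply Lemma \ref{lem:key} with $C\epsilon=\frac14$ and move the multiples of $G$ to the left.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} completed}

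Take $\eta=\overline v$ in \eqref{eq:gap} and add $0=a(u,\overline w)=a(w,\overline w)+a(v,\overline w)$. This gives
\[
\gap{\overline v}=b(v,\overline v)+a(w,\overline w)+\bigl[a(v,\overline w)-a(w,\overline v)\bigr].
\]
In the bracket, the two integrals over $E$ are complex conjugates of each other by Assumption 2, so their difference has real part zero. The two integrals over $\partial D$ are $O(L)$. Hence, by \eqref{eq:diag},
\[
\left|\re\gap{\overline v}-G\right|\le CL .
\]
Lemma \ref{lem:key} with $C\epsilon=1-C_1$ now yields
\[
C_1G-C_2\|v\|_{L^2(D)}^2\le\re\gap{\overline v}\le 2G+C_2\|v\|_{L^2(D)}^2 .
\]
The lower bound in \eqref{eq:main} follows from $G\ge\|\nabla v\|_{L^2(D)}^2$, and the upper bound from Lemma \ref{lem:up}. \qed

\section{Proof of Theorem \ref{thm:pen}}

Put $N=\|e^{\tau x\cdot\omega}\|_{L^2(D)}$ and $\rho=N^{-1}e^{\tau x\cdot\omega}$. Integrating over $D_\omega(1/\tau)$ and using \eqref{eq:thick}, we get for large $\tau$
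\begin{equation}\label{eq:N}
ce^{-2}\tau^{-p}\le e^{-2\tau h}N^2\le|\Omega| .
\end{equation}
Thus $\|\rho\|_{L^2(D)}=1$ and, for each fixed $\epsilon>0$,
\begin{equation}\label{eq:conc}
\|\rho\|_{L^2(D\setminus D_\omega(\epsilon))}^2\le C\tau^pe^{-2\tau\epsilon}\to0\qquad(\tau\to\infty).
\end{equation}

\subsection{A lemma}

\begin{lemma}\label{lem:pen}
The function $w=u-v$ satisfies $\|w\|_{L^2(\Omega)}=o(N)$.
\end{lemma}

\begin{proof}
We have $w=-R(Vv)$. Testing the equation for $q=RF$ with $\overline q$ shows that $R$ is bounded from $L^2(\Omega)$ to $H^1_0(\Omega)$, hence compact on $L^2(\Omega)$. It therefore suffices to show that $Vv/N\rightharpoonup0$ in $L^2(\Omega)$. This function vanishes outside $D$, and its modulus is at most $C\rho$ by \eqref{eq:cgo}. For $g\in L^2(\Omega)$, the Cauchy--Schwarz inequality and \eqref{eq:conc} give
\[
\limsup_{\tau\to\infty}\left|\int_D\frac{Vv}{N}\,g\,dx\right|\le C\|g\|_{L^2(D_\omega(\epsilon))}.
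\]
The right-hand side tends to $0$ with $\epsilon$, since $|D_\omega(\epsilon)|\le C\epsilon$.
\end{proof}

\subsection{Finishing the proof}

Since $v^*$ solves \eqref{eq:v} and $w\in H^1_0(\Omega)$, the definition of the Neumann data gives Alessandrini's identity
\[
I(\tau)=\int_DVuv^*\,dx-\int_\Omega(\nabla w\cdot\nabla v^*-V_0wv^*)\,dx=\int_DV(v+w)v^*\,dx .
\]
By \eqref{eq:cgo}, $vv^*=N^2\rho^2(1+o(1))$ uniformly and $\|v^*\|_{L^2(D)}=O(N)$. Lemma \ref{lem:pen} then gives
\[
N^{-2}PI(\tau)=\int_D(PV)\rho^2\,dx+o(1).
\]
The integral is at most $\|V\|_{L^\infty(\Omega)}$. It is at least $c_0-o(1)$, by \eqref{eq:conc} with $\epsilon=\delta$. Together with \eqref{eq:N} this proves \eqref{eq:pen}, and the stated limits follow from \eqref{eq:pen}. \qed

\section{Applications}

We return to the impenetrable obstacle of Subsection 1.1. Nothing in this section is needed for the two theorems above.

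\subsection{The enclosure method in an absorbing medium}

Open Problem 1 of \cite{IR} asks for the asymptotic behaviour of
\[
J(\tau)=\gap{v^*}
\]
when Assumption 2 is dropped. Here $v,v^*$ are as in \eqref{eq:cgo} and $u$ solves \eqref{eq:u}. The lemmas of Section 2 provide the answer.

\begin{theorem}\label{thm:abs}
Let $V_0\in L^\infty(\Omega)$ be complex valued and let Assumption 1 hold. As $\tau\to\infty$,
\[
J(\tau)=(1+o(1))\bigl(\|\nabla v\|_{L^2(D)}^2+\|\nabla w\|_{L^2(E)}^2\bigr).
\]
Moreover, $C^{-1}\tau^{-1}\le e^{-2\tau h_D(\omega)}\re J(\tau)\le C\tau^2$ for large $\tau$, and hence
\[
\lim_{\tau\to\infty}\frac1{2\tau}\log\re J(\tau)=h_D(\omega).
\]
\end{theorem}

\begin{proof}
If $r$ and $\Delta r$ are bounded on the ball $B$ with centre $x$ and radius $s$, then
\[
|\nabla r(x)|\le C\bigl(s^{-1}\|r\|_{L^\infty(B)}+s\|\Delta r\|_{L^\infty(B)}\bigr).
\]
This is the interior gradient estimate of \cite[Section 3.4]{GT}, extended by mollification. Apply it with $x\in D$ and $s=1/\tau$ to $r=e^{x\cdot z}\Psi$, for which $\Delta r=-V_0v$ because $z\cdot z=0$. It gives $|\nabla r|=o(\tau)e^{\tau x\cdot\omega}$ uniformly on $D$. The same holds for $e^{x\cdot\overline z}\Psi^*$. With $N=\|e^{\tau x\cdot\omega}\|_{L^2(D)}$ as before, we obtain
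\[
\|v\|_{L^2(D)}=O(N),\quad
\|\nabla v\|_{L^2(D)}^2=(2+o(1))\tau^2N^2,\quad
\|v^*-\overline v\|_{H^1(D)}=o(\tau N).
\]
Lemmas \ref{lem:key} and \ref{lem:up} then show that, for large $\tau$,
\[
\tau^2N^2\le G\le C\tau^2N^2,\qquad L=o(G),\qquad \|W\|_{H^1(\Omega)}=O(G^{1/2}).
\]
Since $v^*$ solves \eqref{eq:v}, we have $a(w,v^*)+b(W,v^*)=0$. So \eqref{eq:gap} becomes
\[
J(\tau)=b(v+W,v^*)=b(v,\overline v)+b(W,\overline v)+o(G).
\]
The numbers $b(W,\overline v)$ and $\overline{b(v,\overline W)}$ have the same gradient term. They therefore differ by
\[
O\bigl(\|W\|_{L^2(D)}\|v\|_{L^2(D)}+L\bigr)=o(G).
\]
Also $b(v,\overline W)=a(w,\overline w)$ by \eqref{eq:w}. Thus \eqref{eq:diag} gives $J(\tau)=G+o(G)$. The remaining assertions follow from \eqref{eq:N} with $p=3$.
\end{proof}

\subsection{Side B of the probe method}

Let $V_0=k^2$ with $k\ge0$, let Assumption 1 hold, and let $D$ be a finite union of Lipschitz domains with disjoint closures. Let $\{v_n\}$ be a needle sequence, in the sense of \cite{IB}, for a needle which meets $D$ or has its tip in $\overline D$. Proposition 1.2 and Theorem 1.3 of \cite{IB} state that
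\[
\|\nabla v_n\|_{L^2(D)}\to\infty,\qquad \|v_n\|_{L^2(D)}/\|\nabla v_n\|_{L^2(D)}\to0 .
\]
By Theorem \ref{thm:main}, the middle term of \eqref{eq:main} with $v=v_n$ tends to $\infty$. Hence the blow-up theorem \cite[Theorem 3.2]{IB}, stated there for $C^{1,1}$ obstacles and Lipschitz $\lambda$, holds for Lipschitz obstacles and bounded $\lambda$.

\section{Problems remaining open}

Lemma \ref{lem:key} is proved by contradiction, so it gives no bound for $C_\epsilon$. It would be useful to estimate $C_\epsilon$ in terms of $\epsilon$, the Lipschitz character of $D$, the sizes of $V_0$ and $\lambda$, and the norm of the solution operator of the direct problem. We have also not treated Open Problem 2 of \cite{IR}, which concerns a jump of the leading coefficient in an absorbing medium.

\end{document}
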